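\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\let\eps=\varepsilon
\def\R{{\mathbb R}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cW{{\mathcal W}}
\def\div{\mathop{\rm div}\nolimits}
\def\osc{\mathop{\rm osc}\nolimits}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Continuous densities and regularity]{Compressible Navier-Stokes system: continuous densities, regularity and incompressible limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite energy weak solution of the three-dimensional barotropic Navier-Stokes equations, with initial velocity in $H^1$, keeps that regularity as long as its density is bounded above and below and uniformly continuous. The data and the volume viscosity may be arbitrarily large, and nothing further is assumed on the velocity. We also treat the limit case: an incompressible flow cannot blow up if its pressure is the material derivative of a uniformly continuous function. Consequently, equicontinuity of the rescaled densities forces the large volume viscosity limit to be smooth.
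\end{abstract}
\maketitle

\section{Introduction}

We study the barotropic Navier-Stokes equations in $\R^3$:
\begin{equation}\label{CNS}
\left\{\begin{array}{l}
\varrho_t+\div(\varrho v)=0,\\[3pt]
(\varrho v)_t+\div(\varrho v\otimes v)-\mu\Delta v-(\lambda+\mu)\nabla\div v+\nabla P(\varrho)=0,
\end{array}\right.
\end{equation}
with data $(\varrho_0,v_0)$ and density $1$ at infinity. The pressure $P$ is $C^1$ and increasing, and we normalize $P(1)=0$. The viscosities are constant and satisfy
$$\nu:=\lambda+2\mu\geq\mu>0,$$
which covers the whole physical range $2\mu+3\lambda\geq0$.
\medbreak
For large data, global weak solutions were constructed by Lions \cite{Lions} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}, while smooth solutions may implode \cite{MRRS}. Nash \cite{Nash} suggested that a flow should stay regular unless some gross singularity of its thermodynamic variables appears. For \eqref{CNS}, the only such variable is the density. In dimension two, an upper bound on $\varrho$ does suffice \cite{Des}. In dimension three, this was proved for $\lambda<7\mu$ by Sun, Wang and Zhang \cite{SWZ} and Huang, Li and Xin \cite{HLX}, then for $\lambda<29\mu/3$ by Wen and Zhu \cite{WZ}. The underlying computation has recently been pushed to $\lambda<(5+2\sqrt{10})\mu$ for a related model \cite{LYZ}. For general $\lambda$, the classical criteria involve the velocity: they require a Serrin condition \cite{HLX,WWZ} or, away from vacuum, $\div v\in L_1(0,T;L_\infty)$ \cite{HLX}. The theorem of Feireisl, Wen and Zhu \cite{FWZ} holds for all viscosities, but concerns heat-conducting fluids and uses a bound on the temperature.

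The work of Danchin and Mucha \cite{DM} shows why large $\lambda$ is difficult. As $\nu\to\infty$, they obtain solutions with $\varrho-1=O(\nu^{-1})$ whose velocity follows the incompressible flow
\begin{equation}\label{NS}
V_t+V\cdot\nabla V-\mu\Delta V+\nabla\Pi=0,\qquad\div V=0.
\end{equation}
In dimension three, they have to assume that $V$ is globally regular. One may thus fear that, for large $\lambda$, the velocity of \eqref{CNS} blows up in an incompressible fashion while the density stays continuous and almost constant. Our main goal is to exclude this.
\medbreak
We call $(\varrho,v)$ a \emph{weak solution with density bound} $\Lambda$ on $(0,T)$, $T<\infty$, if
$$\Lambda^{-1}\leq\varrho\leq\Lambda,\qquad\varrho-1,\ v\in L_\infty(0,T;L_2),\qquad\nabla v\in L_2(0,T;L_2),$$
if the Cauchy problem is satisfied in the sense of distributions, and if for almost every $t$,
\begin{multline}\label{energy}
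\frac12\int\varrho|v|^2(t)\,dx+\int_0^t\!\!\int\bigl(\mu|\nabla v|^2+(\nu-\mu)(\div v)^2\bigr)\,dx\,ds\\
\leq\frac12\int\varrho_0|v_0|^2\,dx+\int_0^t\!\!\int P\div v\,dx\,ds.
\end{multline}
The continuity equation may be renormalized \cite{DL}. Hence \eqref{energy} is the usual energy inequality, and $\theta=\log\varrho$ solves
\begin{equation}\label{theta}
\theta_t+\div(\theta v)=(\theta-1)\div v,\qquad\hbox{that is,}\quad\theta_t+v\cdot\nabla\theta=-\div v.
\end{equation}
We measure small scale oscillations by
$$\osc\theta:=\lim_{h\to0}\ \mathop{\rm ess\,sup}_{0<t<T,\ |x-y|\leq h}|\theta(t,x)-\theta(t,y)|.$$

\begin{thm}\label{th:C}
There exists $\eps>0$, depending only on $\nu/\mu$ and $\Lambda$, with the following property. Let $(\varrho,v)$ be a weak solution with density bound $\Lambda$ on $(0,T)$, with $v_0\in H^1$. If $\osc\log\varrho<\eps$, then
\begin{equation}\label{reg}
v\in C([0,T];H^1)\quad\hbox{and}\quad v_t\in L_2(0,T;L_2).
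\end{equation}
The same conclusion holds if $\log\varrho$ is replaced by any bounded solution $\theta$ of \eqref{theta}.
\end{thm}

Thus any uniformly continuous density is admissible, whatever its modulus of continuity. The condition on $\osc\theta$ is invariant under the parabolic scaling. The last assertion allows for large jumps of the density, since $\theta$ may be taken to be minus the logarithm of the Jacobian of the flow. For classical solutions, we get the following.

\begin{cor}\label{c:C}
Let $P(\varrho)=a(\varrho^\gamma-1)$ with $a>0$, $\gamma>1$, and let $2\mu+3\lambda\geq0$. Assume that $\varrho_0>0$ and $(\varrho_0-1,v_0)\in H^2$, and that the corresponding $H^2$ solution has a finite lifespan $T^*$. Then:
\begin{enumerate}
\item the functions $\log\varrho(t,\cdot)$, $t<T^*$, are not uniformly equicontinuous on $\R^3$;
\item along the particle paths, $\log\varrho$ does not converge uniformly as $t\to T^*$.
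\end{enumerate}
\end{cor}

The second assertion replaces the condition $\div v\in L_1(0,T;L_\infty)$ of \cite{HLX} by the uniform, possibly conditional, convergence of the integrals of $\div v$ along the paths.
\medbreak
Let us now turn to the limit $\nu=\infty$. The fluctuation $\Theta=\nu(\varrho-1)$ satisfies $\Theta_t+\div(\Theta v)=-\nu\div v$, and the right-hand side becomes the pressure in \eqref{NS}. So the density leaves a trace in the incompressible system, namely the primitive of $\Pi$ along the flow. That quantity still detects singularities.

\begin{thm}\label{th:I}
There exists a universal $\eps>0$ with the following property. Let $V\in C([0,T);H^1)$, $T<\infty$, be a strong solution of \eqref{NS}. Assume that some bounded function $\Theta$ on $(0,T)\times\R^3$ satisfies, in the sense of distributions,
$$\nabla\Pi=\nabla\bigl(\Theta_t+\div(\Theta V)\bigr),\qquad\hbox{and that}\quad\osc\Theta<\eps\mu.$$
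Then $V$ extends as a strong solution beyond $T$.
\end{thm}

In particular, $V$ is regular at time $T$ if and only if the integrals of $\Pi$ along the particle paths converge uniformly as $t\to T$. Known pressure criteria, such as $\Pi\in L_1(0,T;L_\infty)$ and those of \cite{BG,CZ,SS}, restrict the size of $\Pi$. Here only cancellations in time are used. As a consequence, we obtain a partial converse to the three-dimensional theorem of \cite{DM}.

\begin{cor}\label{c:I}
Fix $\mu$ and a divergence-free $v_0\in H^1$. For a sequence $\nu\to\infty$, let $(\varrho^\nu,v^\nu)$ be weak solutions on $(0,T)$ with data $(1,v_0)$. Assume that the functions $\nu(\varrho^\nu(t,\cdot)-1)$ are bounded and uniformly equicontinuous on $\R^3$, uniformly in $t$ and $\nu$. Then \eqref{NS} with datum $v_0$ has a strong solution $V$ on $[0,T]$, and $v^\nu\to V$ in $L_2(0,T;L_{2,loc})$.
\end{cor}

Let us state what is not proved. We do not know whether a mere bound on the density suffices for large $\lambda$, and we obtain no unconditional global existence result. Also, our threshold in Theorem \ref{th:C} is not uniform in $\nu$, so Theorem \ref{th:I} needs its own proof.
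\medbreak
Both proofs start from the $L_4$ estimate for the velocity, as in \cite{HLX}. The only bad term contains $\div v$, or $\Pi$, which is the material derivative of a function with small oscillation. We integrate it by parts in time. This costs derivatives, and is affordable only at scales where the local Reynolds number is not too small. The main point is that the remaining scales contribute only a small fraction of the dissipation. Selecting the scale in a Galilean invariant way is an idea of Vasseur \cite{Vas}. Mass weighted averages and their energy balance are standard in turbulence theory \cite{Aluie}, and differentiation along the coarse flow is used systematically by Isett \cite{Isett}.

Section \ref{s:not} collects some estimates on local averages, and Section \ref{s:proof} contains the proofs. The short time regularity of weak solutions is established in the Appendix.

\section{Notation, local averages and basic properties}\label{s:not}

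For a kernel $\psi$, we write $\psi_\ell=\ell^{-3}\psi(\cdot/\ell)$. We fix a smooth probability density $\zeta$ supported in the unit ball, and the probability density $\eta(y)=c_0(1+|y|^2)^{-10}$. The latter satisfies
\begin{equation}\label{eta}
\ell^j|\nabla^j\eta_\ell|+\ell|\partial_\ell\eta_\ell|\lesssim\eta_\ell,\qquad\eta_\ell(y+y')\approx\eta_\ell(y)\ \hbox{ if }|y'|\leq\ell.
\end{equation}
We set $\av F(x,\ell)=\int F(y)\eta_\ell(x-y)\,dy$. Inside the brackets, functions of $(x,\ell)$ are treated as constants. For a vector field $v\in H^1$ and a function $g$, let
$$\bar v=\av v,\qquad W=\av{|v|^3}^{1/3},\qquad\alpha_p=\ell^{-1}\av{|v-\bar v|^p}^{1/p},$$
$$\beta_p(g)=\ell^{-1}\inf_{a\ \rm affine}\av{|g-a|^p}^{1/p}.$$
We abbreviate
$$\alpha=\alpha_2,\qquad\beta=\beta_2(v),\qquad S=W\beta+\ell\alpha_4^2.$$
The local Reynolds number is $\ell^2\alpha$. By \eqref{eta}, $W$ and $\alpha_p$ change by a bounded factor when $x$ moves by at most $\ell$. The minimizer for $\beta$ has the form $a(y)=\bar v+B(y-x)$, with $|B|\lesssim\alpha$ and $|B-\nabla\bar v|\lesssim\beta$. Hence
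\begin{equation}\label{basic}
\beta\leq\alpha\approx|\nabla\bar v|+\beta,\qquad\ell|\nabla^2\bar v|\lesssim\beta,\qquad W\approx|\bar v|+\ell\alpha_3.
\end{equation}

Let $M$ be the Hardy-Littlewood maximal operator and $M_qg=(M|g|^q)^{1/q}$. With $q=15/8$, we set
$$m(x)=\sup_{\ell>0}\ell^{-1}\av{|v-v(x)|^5}^{1/5},\qquad\cM=M_q(|v||\nabla v|)+(M_q\nabla v)^{3/2},$$
and $\omega=\min\bigl(\ell^2m,(\ell^2m)^{-1}\bigr)^{1/2}$. Sums over scales will converge because
$$\int_0^\infty\omega^s\,\frac{d\ell}\ell\leq C_s\qquad\hbox{for all }s>0.$$

\begin{lem}\label{l:max}
We have $\|m\|_{L_p}\lesssim\|\nabla v\|_{L_p}$ for $p=2,3$, and
$$\|\cM\|_{L_2}^2\lesssim\int\bigl(|v|^2|\nabla v|^2+|\nabla v|^3\bigr)dx.$$
Moreover, for almost every $x$ and all $\ell$,
\begin{gather}
\alpha_5\lesssim m,\qquad W\lesssim|v|+\ell m,\qquad W\alpha_5+\ell\alpha_5^2\lesssim\cM,\label{max1}\\
(W+\ell^{-1}+\ell m)\,\ell^{-2}\min(1,\ell^4m^2)\lesssim\cM\omega,\label{max2}\\
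W^2\ell^2\alpha_3^3\lesssim\cM^2\omega^{1/3}\quad\hbox{if }\ \ell^2\alpha\lesssim1.\label{max3}
\end{gather}
\end{lem}
\begin{proof}
The Sobolev exponent of $q$ is $5$. So the Sobolev-Poincar\'e inequality on dyadic balls gives $\av{|g-g(x)|^5}^{1/5}\lesssim\ell M_q(\nabla g)(x)$. Taking $g=v$, we get $m\lesssim M_q\nabla v$, and the norm bounds follow from the maximal theorem. Next take $g=|v|v$ and use
$$(|a|+|b|)|a-b|\leq2\bigl||a|a-|b|b\bigr|.$$
The quantity $A=\ell^{-1}\av{|v-v(x)|^5}^{1/5}$ then satisfies $|v(x)|A+\ell A^2\lesssim\cM$. As $\alpha_5\leq2A$ and $W\leq|v(x)|+\ell A$, we obtain \eqref{max1}, and also $|v|m+m^{3/2}\lesssim\cM$. Inequality \eqref{max2} follows by distinguishing $\ell^2m\leq1$ from $\ell^2m\geq1$.

In the first of these cases, \eqref{max3} is clear from \eqref{max1}. In the second, $\alpha_3^3\leq\alpha^{4/3}\alpha_5^{5/3}$ gives $W^2\ell^2\alpha_3^3\lesssim(W\alpha_5)^{5/3}(W\ell^{-2})^{1/3}$, and we use \eqref{max2}.
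\end{proof}

We shall need two classical results. The first is Dorronsoro's inequality \cite{Dor}:
\begin{equation}\label{dor}
\int_0^\infty\!\!\int\beta_3(g)^2\,dx\,\frac{d\ell}\ell\lesssim\|\nabla g\|_{L_2}^2.
\end{equation}
It is usually stated for averages on balls, with any exponent less than $6$. Our version follows because $\beta_3(g)(x,\ell)$ is controlled by the corresponding quantities on the balls $B(x,2^j\ell)$, $j\geq0$, summed with weights $2^{-j}$.

The second is Carleson's inequality \cite[Chapters II and IV]{Stein}. If $\psi$ is a Schwartz function with zero mean, and $0\leq G(x,\ell)\leq G^*(x')$ whenever $|x-x'|\leq\ell$, then
\begin{equation}\label{carl}
\int_0^\infty\!\!\int|\psi_\ell*\vartheta|^2G^2\,dx\,\frac{d\ell}\ell\lesssim\|\vartheta\|_{L_\infty}^2\|G^*\|_{L_2}^2.
\end{equation}

\begin{lem}\label{l:sq}
We have $\displaystyle\int_0^\infty\!\!\int S^2\,dx\,\frac{d\ell}\ell\lesssim\int|v|^2|\nabla v|^2\,dx$.
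\end{lem}
\begin{proof}
Expand $v\otimes v$ around $\bar v$. Since $|\bar v\otimes a+a\otimes\bar v|\geq|\bar v||a|$, we get $|\bar v|\beta\lesssim\beta_2(v\otimes v)+\ell\alpha_4^2$. By \eqref{basic} and \eqref{dor}, it remains to bound
$$\int_0^\infty\!\!\int\ell^2\alpha_4^4\,dx\,\frac{d\ell}\ell\lesssim\iint\frac{|v(y)-v(y')|^4}{|y-y'|^5}\,dy\,dy'.$$
Such a bound is known \cite{Mir}; here is a short proof. The inequality $|g(y)-g(y')|\lesssim|y-y'|\bigl(M\nabla g(y)+M\nabla g(y')\bigr)$ gives, as in \cite{Ng},
$$\iint_{|g(y)-g(y')|>s/2}\frac{s^2}{|y-y'|^5}\,dy\,dy'\lesssim\|\nabla g\|_{L_2}^2.$$
Apply this to $g=\bigl(1-\frac s{4|v|}\bigr)_+v$. Then $|g-v|\leq s/4$ and $|\nabla g|\leq|\nabla v|1_{|v|>s/4}$, so the domain of integration contains $\{|v(y)-v(y')|>s\}$. Integrating against $s\,ds$ completes the proof.
\end{proof}

\section{The proof of the main results}\label{s:proof}

The change of variables $(t,x)\mapsto(\mu t,\mu x)$ reduces both theorems to $\mu=1$. On an interval $[0,T']$ where the solution is regular, we shall bound
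$$X:=\sup_{[0,T']}\bigl(\|v\|_{L_4}^4+\|\nabla v\|_{L_2}^2\bigr)+\int_0^{T'}\!\!\!\int\bigl(|v|^2|\nabla v|^2+|\nabla v|^3\bigr)\,dx\,dt$$
independently of $T'$. A small parameter $\delta$ is chosen first, and $\eps$ afterwards. Constants implicit in $\lesssim$ depend only on $\nu$ and $\Lambda$, and are universal for Theorem \ref{th:I}. Those in $\lesssim_\delta$ may also depend on $\delta$. The letter $K$ stands for constants that may depend on all the data of the problem, including the energy, $\delta$ and the scale $h$ below, but not on $T'$. We write
$$\iiint F:=\int_0^{T'}\!\!\!\int_{\R^3}\int_0^1F\,\frac{d\ell}\ell\,dx\,dt.$$
By Section \ref{s:not}, $\iiint S^2\lesssim X$ and $\iiint\cM^2\omega^s\lesssim X$ for fixed $s>0$.

\subsection{Proof of Theorem \ref{th:C}}

By Lemma \ref{l:loc}, it suffices to bound $X$ on any interval $[0,T']$ where \eqref{lreg} holds. That regularity justifies the computations below. We set
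$$\cL=\Delta+(\nu-1)\nabla\div,\qquad\Sigma=\nabla v+\bigl((\nu-1)\div v-P\bigr){\rm Id},$$
so that $\varrho(v_t+v\cdot\nabla v)=\div\Sigma$.

\subsubsection*{Step 1. Reduction to an estimate for the divergence}
Testing the momentum equation by $|v|^2v$ gives
$$\frac14\frac d{dt}\int\varrho|v|^4\,dx+\int|v|^2|\nabla v|^2\,dx\lesssim\int|v|^2|\nabla v|\bigl(|\div v|+|P|\bigr)\,dx.$$
Write $v=w+z$ as in the Appendix. Testing \eqref{w} by $w_t$, and using the ellipticity of $\cL$, we get
$$\sup_{[0,T']}\|\nabla w\|_{L_2}^2+\int_0^{T'}\|\nabla^2w\|_{L_2}^2\,dt\lesssim\int_0^{T'}\!\!\!\int|v|^2|\nabla v|^2\,dx\,dt+K.$$
An integration by parts shows that $\int|\nabla w|^3\lesssim\int|w||\nabla w||\nabla^2w|$. By \eqref{z}, the functions $|w||\nabla w|$ and $|v||\nabla v|$ differ by at most $K$ in $L_2(0,T';L_2)$. Altogether,
\begin{equation}\label{XI}
X\lesssim I+K\qquad\hbox{with}\quad I:=\int_0^{T'}\!\!\!\int|v|^2(\div v)^2\,dx\,dt.
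\end{equation}

\subsubsection*{Step 2. The dissipation below the viscous scale}
Define
$$U=\frac{\av{\varrho v}}{\av\varrho},\qquad k=\frac12\av{\varrho|v-U|^2},\qquad e=\ell^2k,\qquad b^2=\av{|\nabla v-\nabla\bar v|^2},$$
and $D=\partial_t+U\cdot\nabla$. From \eqref{eta} and $\av{\varrho(v-U)}=0$, we get
\begin{equation}\label{U}
\begin{gathered}
e\approx\ell^4\alpha^2,\qquad|U|\lesssim W,\qquad|U-\bar v|\lesssim\ell\alpha,\\
|\nabla U|+|\partial_\ell U|\lesssim\alpha,\qquad\ell|\nabla e|+\ell|\partial_\ell e|\lesssim e.
\end{gathered}
\end{equation}
For any constant vector $c$, the system reads
\begin{equation}\label{gal}
\begin{aligned}
(\partial_t+c\cdot\nabla)\varrho&=-\div\bigl(\varrho(v-c)\bigr),\\
(\partial_t+c\cdot\nabla)\bigl(\varrho(v-c)\bigr)&=\div\bigl(\Sigma-\varrho(v-c)\otimes(v-c)\bigr).
\end{aligned}
\end{equation}
Average \eqref{gal} and the corresponding balance for $\varrho|v-c|^2/2$, then take $c=U(t,x,\ell)$. This gives
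\begin{equation}\label{DU}
|DU|\lesssim\ell^{-1}(\alpha+K)+\ell\alpha^2
\end{equation}
and
$$Dk=-\frac12\int\varrho|v-U|^2(v-U)\cdot\nabla\eta_\ell(x-y)\,dy+\av{(v-U)\cdot\div\Sigma}.$$
With $J_j=\av{(v-\bar v)_i(\Sigma-\av\Sigma)_{ij}}$, the last term equals
$$\div J-\av{(\Sigma-\av\Sigma):(\nabla v-\nabla\bar v)}+(\bar v-U)\cdot\div\av\Sigma.$$
Here $|J|+\ell|\nabla J|\lesssim\ell\alpha(b+K)$, and $\ell|\div\av\Sigma|\lesssim\beta+K$ by \eqref{basic}. Therefore
\begin{gather}
Dk+b^2\leq\div J+C(\ell^2\alpha_3^3+\alpha\beta)+K(\alpha+b),\label{Dk}\\
|Dk|\lesssim\ell^2\alpha_3^3+\alpha^2+b^2+K(\alpha+b).\label{Dk2}
\end{gather}

We now localize to a wide window of Reynolds numbers. Let $L=\log(1/\delta)$. Fix a smooth $\chi_0$ with values in $[0,1]$, supported in $(0,5)$ and equal to $1$ on $[1,4]$. Set
$$\chi=\chi(e):=\chi_0\Bigl(\frac{\log e}{\log\delta}\Bigr),\qquad\cW=\{\delta^5\leq e\leq1\}.$$
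By \eqref{U}, $|\nabla\chi|\lesssim(L\ell)^{-1}1_{\cW}$. On $\cW$, we have $\delta^{5/2}\lesssim\ell^2\alpha\lesssim1$. In particular $\ell$ is bounded below there, since $v\in L_\infty(0,T';H^1)$.

At a given $(t,x)$, the scales in $\cW$ with $\ell^2m\leq1$ have $d\ell/\ell$ measure $O(L)$. At the other scales in $\cW$, \eqref{max2} gives $W\alpha\lesssim\cM\omega$. On the whole of $\cW$ it gives $W\alpha\lesssim_\delta\cM\omega$. As $W\lesssim|v|+m$ for $\ell\leq1$, Lemmas \ref{l:max} and \ref{l:sq} yield
\begin{equation}\label{win}
\begin{gathered}
\iiint_{\cW}W^2\alpha^2\lesssim LX,\qquad\iiint_{\cW}\bigl(W^2\ell^2\alpha_3^3+S^2\bigr)\lesssim X,\\
\iiint_{\cW}(W+m)W\alpha\leq KX^{1/2}.
\end{gathered}
\end{equation}
The last bound will handle the terms containing $K$, since $1\leq\ell^{-2}\lesssim_\delta\alpha$ on $\cW$.

We claim that
\begin{equation}\label{fine}
\cD:=\iiint|U|^2\chi^2b^2\lesssim L^{1/2}X+K(1+X^{1/2}).
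\end{equation}
The gain lies in the factor $L^{1/2}$, to be compared with $L$ in \eqref{win}. To prove the claim, multiply \eqref{Dk} by $|U|^2\chi^2$ and integrate.

We have $\chi^2Dk=\ell^{-2}DF$, where $F=\int_0^e\chi(s)^2ds\lesssim\min(1,\ell^4m^2)$. Integrate this term by parts. The contribution at time $T'$ has the good sign. That at time $0$ is at most $K$, because at any time
\begin{equation}\label{bdry}
\int\!\!\int_0^1W^2\ell^{-2}\min(1,\ell^4m^2)\,\frac{d\ell}\ell\,dx\lesssim\int(M_3v)^2m\,dx\lesssim\|v\|_{L_4}^2\|\nabla v\|_{L_2}.
\end{equation}
By \eqref{DU}, \eqref{max1} and \eqref{max2}, the remaining integrand satisfies
$$\ell^{-2}F\bigl(|D|U|^2|+|U|^2|\div U|\bigr)\lesssim\cM^2\omega+K(|v|+m)\cM\omega.$$
It contributes $CX+KX^{1/2}$.

For the flux term, Young's inequality gives
\begin{align*}
|J||\nabla(|U|^2\chi^2)|&\leq C(b+K)\bigl(|U|\chi^2\ell\alpha^2+L^{-1}|U|^2\chi\alpha\bigr)\\
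&\leq\tfrac14|U|^2\chi^2b^2+\bigl(CS^2+CL^{-2}W^2\alpha^2+KW^2\alpha\bigr)1_{\cW}.
\end{align*}
Finally, $\iiint_{\cW}W^2\alpha\beta\lesssim(LX)^{1/2}X^{1/2}$, and the other terms of \eqref{Dk} are covered by Young's inequality and \eqref{win}. This proves \eqref{fine}.

\subsubsection*{Step 3. The divergence at the viscous scale}
Choose $h>0$ such that $\vartheta:=\theta-\zeta_h*\theta$ satisfies $|\vartheta|\leq\eps$. By \eqref{theta},
$$\vartheta_t+\div(\vartheta v)=(\vartheta-1)\div v-r,$$
where $r=(\partial_t+v\cdot\nabla)(\zeta_h*\theta)$ satisfies $\|r\|_{L_4}\leq K\|v\|_{H^1}$. As $\av{|\nabla v|}\lesssim\alpha+b$, averaging gives
\begin{equation}\label{Dth}
|D\av\vartheta+\div\bar v|\lesssim\eps(\alpha+b)+Mr.
\end{equation}

The function $\div\bar v$ need not be regular in time, so we approximate it. With $\sigma=1/L$, let
$$g=\div\av{U'},\qquad U'=\frac{\zeta_{\sigma\ell}*(\varrho v)}{\zeta_{\sigma\ell}*\varrho}\cdotp$$
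Then $\av{|U'-v|}\lesssim\sigma\ell\av{|\nabla v|}$ and $\av{|U'-U|}\lesssim\ell\alpha$. Convolving \eqref{gal} with $\zeta_{\sigma\ell}$, we also get
$$|(\partial_t+c\cdot\nabla)U'|\lesssim_\delta K\ell^{-1}+\ell^{-3}\int_{B(\cdot,\sigma\ell)}\bigl(\ell^{-2}|v-c|+\ell^{-1}|v-c|^2\bigr)dy.$$
Taking $c=U(t,x,\ell)$, we obtain
\begin{equation}\label{g}
|g|\lesssim\alpha,\qquad|g-\div\bar v|\lesssim\sigma(\alpha+b),\qquad|Dg|\lesssim_\delta\ell^{-2}(\alpha+K)+\alpha^2.
\end{equation}
Together with \eqref{Dth}, this implies
$$|(\div\bar v)^2+gD\av\vartheta|\lesssim(\sigma+\eps)(\alpha^2+b^2)+\alpha Mr.$$
Multiply by $|U|^2\chi^4$ and set $\Phi=|U|^2\chi^4g$. The term with $r$ contributes at most $K\iint(M_3v)\cM\,Mr\,dx\,dt\leq KX^{3/4}$. Hence
$$\cD':=\iiint|U|^2\chi^4(\div\bar v)^2\lesssim\Bigl|\iiint\Phi\,D\av\vartheta\Bigr|+(\sigma+\eps)(LX+\cD)+KX^{3/4}.$$
We integrate by parts and use $|\av\vartheta|\leq\eps$. The boundary terms are at most $\eps C_\delta X$, by \eqref{bdry}. On $\cW$, the quantities $\alpha$ and $\ell^{-2}$ are comparable up to constants depending on $\delta$. So \eqref{DU}, \eqref{Dk2} and \eqref{g} give
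\begin{multline*}
|D\Phi|+|\Phi\div U|\lesssim_\delta|U|^2\chi^2b^2\\
+\bigl(W^2\alpha^2+W^2\ell^2\alpha_3^3+S^2+K(W+m)W\alpha\bigr)1_{\cW}.
\end{multline*}
By \eqref{win} and \eqref{fine}, if $\eps$ is small enough in terms of $\delta$, then
\begin{equation}\label{slow}
\cD'\lesssim X+K(1+X^{3/4}).
\end{equation}

\subsubsection*{Step 4. Closure of the estimates}
Fix $(t,y)$ with $m(t,y)<\infty$, so that $e\to0$ and $U\to v(t,y)$ as $\ell\to0$. Let $\ell_1$ be the first scale at which $e(t,y,\cdot)=\delta^2$, or $\ell_1=1$ if there is no such scale below $1$. For $\ell\leq\ell_1$, we have $\alpha\lesssim\min(m,\delta\ell^{-2})$ at $y$. Integrating \eqref{U}, first in $\ell$ and then in $x$, we get
$$|v(t,y)|^2\lesssim|U(t,x,\ell)|^2+\delta m(t,y)\qquad\hbox{if }\ |x-y|\leq\ell\leq\ell_1.$$
If $\ell_1=1$, we use $|U(t,y,1)|\leq K$. Otherwise, the bounds on $\nabla e$ and $\partial_\ell e$ in \eqref{U} provide $c_1>0$ such that, for small $\delta$, we have $\chi=1$ whenever $\delta^{c_1}\ell_1\leq\ell\leq\ell_1$ and $|x-y|\leq\ell$. Those scales have measure $c_1L$. In both cases,
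$$|v(t,y)|^2\lesssim\frac1L\int_0^1\!\!\int|U|^2\chi^4\,\eta_\ell(x-y)\,dx\,\frac{d\ell}\ell+\delta m(t,y)+K.$$
Multiply by $(\div v)^2(t,y)$ and integrate. Since $\av{(\div v)^2}\leq(\div\bar v)^2+3b^2$, we find from \eqref{XI}, \eqref{fine} and \eqref{slow} that
$$X\lesssim L^{-1}(\cD'+\cD)+\delta X+K\lesssim(L^{-1/2}+\delta)X+K(1+X^{3/4}).$$
Choosing $\delta$ small in terms of $\nu$ and $\Lambda$, then $\eps$ as in Step 3, we get $X\leq K$. \qed

\subsection{Proof of Theorem \ref{th:I}}

We write $v=V$ and $p=\Pi=(-\Delta)^{-1}\partial_i\partial_j(v_iv_j)$. After shifting the initial time, we may assume that $v\in C([0,T);H^s)$ for all $s$. Let $f=f(v)=|v|^2v$. The $L_4$ and $H^1$ estimates, as in Step 1 above, bound $X$ by $K$ plus a multiple of the supremum over $t\leq T'$ of $|\int_0^t\!\int p\div f|$. As $X$ increases with $T'$, it suffices to estimate
$$I:=\int_0^{T'}\!\!\!\int p\div f\,dx\,dt.$$
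Note that $\iint|\nabla p|^2\,dx\,dt\lesssim X$.

As before, choose $h$ such that $\vartheta=\Theta-\zeta_h*\Theta$ satisfies $|\vartheta|\leq\eps$. Then
\begin{equation}\label{thI}
\vartheta_t+\div(\vartheta v)=p-r,\qquad r=\zeta_h*\bigl(p-\div(\Theta v)\bigr)+v\cdot\nabla\zeta_h*\Theta,
\end{equation}
and $\|r\|_{L_2(0,T;L_4)}\leq K$. We now set $D=\partial_t+\bar v\cdot\nabla$, and recall that $\div\bar v=0$.

\subsubsection*{Step 1. Decomposition in scales}
Fix a real radial Schwartz function $\psi$, with Fourier transform supported in an annulus, such that $\int_0^\infty\hat\psi(\ell\xi)^2\,d\ell/\ell=1$ for $\xi\neq0$. Put
$$\pi=\psi_\ell*p,\qquad g=\psi_\ell*\div f.$$
The scales $\ell\geq1$ contribute at most $C\int\|v\|_{L_2}^2\|v\|_{L_3}^3\,dt$ to $I$. Hence $|I-\iiint\pi g|\leq K$.

Any Schwartz function $\psi'$ with spectrum in an annulus annihilates polynomials and satisfies $|\psi'|\lesssim\eta$. We thus have
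\begin{equation}\label{band}
\begin{gathered}
|\psi'_\ell*((v-\bar v)\otimes(v-\bar v))|+|\psi'_\ell*p|\lesssim\ell^2\alpha\beta,\qquad|\psi'_\ell*(v\otimes v)|\lesssim\ell S,\\
|\psi'_\ell*f|\lesssim\ell\min\bigl(WS,\ |\bar v|^2\alpha+\ell^2\alpha_3^3,\ W^2\beta_3(v)\bigr).
\end{gathered}
\end{equation}
Indeed, for the first term we subtract $(a-\bar v)\otimes(a-\bar v)$, with $a$ the minimizer for $\beta$. The pressure reduces to that term, since $\div v=0$ allows us to replace $v$ by $v-\bar v$ in its definition. The next three bounds come from Taylor expansions at $\bar v$. For the last one, we subtract the polynomial $f(a)$, with $a$ the minimizer for $\beta_3(v)$.

Let $\kappa$ be the sum of the $|\psi'_\ell*\vartheta|$ for $\psi'=\psi$ and $\psi'=y_i\partial_j\psi$. Then $\kappa\lesssim\eps$, and \eqref{carl} applies to $\kappa$. Convolve \eqref{thI} with $\psi_\ell$, and split $v-\bar v$ into its affine part and the remainder. We get
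\begin{equation}\label{pi}
\pi=D(\psi_\ell*\vartheta)+E,\qquad|E|\lesssim\eps\beta+\alpha\kappa+|\psi_\ell*r|.
\end{equation}
Use $|g|\lesssim WS$, then \eqref{carl} with $G=W\alpha$ and $G^*=C\cM$, and the Littlewood-Paley inequality in $L_4$ for $r$. It follows that
\begin{equation}\label{E}
\iiint|E||g|\lesssim\eps X+KX^{3/4}.
\end{equation}

Next, we estimate $Dg$. For constant $c$,
$$(\partial_t+c\cdot\nabla)f=\Delta f-f''(v)(\partial_jv,\partial_jv)-f'(v)\nabla p-\partial_j\bigl((v-c)_j(f-f(c))\bigr).$$
Apply $\psi_\ell*\div$, take $c=\bar v(t,x,\ell)$, and set
$$G=W\alpha+\ell\alpha_4^2+\av{(|v||\nabla v|)^{3/2}}^{2/3}+\av{|\nabla p|}.$$
Then $S\leq G$, and $G^*=C(\cM+M\nabla p)$ is admissible in \eqref{carl}.

The first two terms give $\ell^{-2}WS+\ell^{-1}\av{|v||\nabla v|^2}$. In the last one, we expand $f-f(c)$ to first order. By \eqref{band} and $\alpha_3^3\leq\alpha\alpha_4^2$, it gives
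$$W^2\alpha\beta+(W\alpha+\ell\alpha_4^2)\,\ell\alpha_4^2\lesssim GS.$$
For the pressure term, write $p=a+\tilde p$, with $a$ the minimizer for $\beta_3(p)$. Then $|\nabla a|\lesssim\av{|\nabla p|}+\beta_3(p)$, and
$$f'(v)\nabla p=f'(c)\nabla p+(f'(v)-f'(c))\nabla a+(f'(v)-f'(c))\nabla\tilde p.$$
Since $f'$ is quadratic, \eqref{band} shows that the first two pieces give $W^2\alpha\beta+|\nabla a|S$. After an integration by parts, the third gives
$$\ell^{-2}\av{|f'(v)-f'(c)||\tilde p|}+\ell^{-1}\av{|v||\nabla v||\tilde p|}\lesssim G\beta_3(p).$$
Summing up,
\begin{equation}\label{Dg}
|Dg|\lesssim\ell^{-2}WS+\ell^{-1}\av{|v||\nabla v|^2}+G\bigl(S+\beta_3(p)\bigr).
\end{equation}

\subsubsection*{Step 2. The small scales}
Assume that $\eps\leq\delta^2$, and define
$$\Omega^2=|\bar v|^2+\ell^{-2},\qquad A=\ell^2\nabla\av{v+\nabla\vartheta},\qquad Z=(A,\ \ell^2g/\Omega^2).$$
The correction $\nabla\vartheta$ removes the pressure from the equation for $A$. Indeed, by \eqref{thI}, for constant $c$,
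$$(\partial_t+c\cdot\nabla)(v+\nabla\vartheta)=\Delta v-\div\bigl((v-c)\otimes(v-c)\bigr)-\nabla\div\bigl(\vartheta(v-c)\bigr)-\nabla r.$$
Hence
\begin{equation}\label{DA}
|DA|\lesssim\alpha+\ell^2\alpha^2+Mr,\qquad|D\bar v|\lesssim\ell^{-1}\alpha+\ell\alpha^2+M\nabla p.
\end{equation}
Let $\chi=\chi_1(|Z|/\delta)$, where $\chi_1$ is smooth, takes values in $[0,1]$, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Since $|A-\ell^2\nabla\bar v|\lesssim\eps$, we see from \eqref{basic} that
\begin{equation}\label{Zs}
\alpha\lesssim\delta\ell^{-2}+\beta\quad\hbox{and}\quad|g|\lesssim\delta\Omega^2\ell^{-2}\qquad\hbox{if }\ |Z|\leq2\delta.
\end{equation}
On that set, $|\pi g|\lesssim(\delta\beta+\ell^2\beta^2)|g|$, and $\beta|g|\lesssim S^2$ always holds. If $\ell^2\beta\leq\delta^{1/4}$, we deduce $|\pi g|\lesssim\delta^{1/4}S^2$. If not, then $\ell^{-2}\leq\delta^{-1/2}\ell^2\beta^2\lesssim\delta^{-1/2}W^2$, and so
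$$\ell^2\beta^2|g|\lesssim\delta\beta^2\Omega^2\lesssim\delta^{1/2}S^2.$$
In conclusion,
\begin{equation}\label{small}
\iiint\chi|\pi g|\lesssim\delta^{1/4}X.
\end{equation}

\subsubsection*{Step 3. The large scales}
The function $\Phi=(1-\chi)g$ is supported in $\cC=\{|Z|\geq\delta\}$. By \eqref{band}, $|Z|\lesssim\ell^2\alpha+\eps+\ell^6\alpha_3^3$. So $\ell^2m\gtrsim\delta$ on $\cC$, and \eqref{max2} gives
\begin{equation}\label{large}
(W+\Omega)\ell^{-2}+m\ell^{-1}\lesssim_\delta\cM\omega\qquad\hbox{on }\cC.
\end{equation}
In view of \eqref{pi} and \eqref{E}, we have to bound $\iiint\Phi\,D(\psi_\ell*\vartheta)$. We integrate by parts. By \eqref{band}, \eqref{dor} and \eqref{carl}, each boundary term is controlled by
$$\int\!\!\int_0^1\kappa W^2\beta_3(v)\,\frac{d\ell}\ell\,dx\lesssim\eps\|M_3v\|_{L_4}^2\|\nabla v\|_{L_2}\lesssim\eps X.$$
Next, \eqref{Zs} implies
$$|D\Phi|\lesssim1_{\cC}|Dg|+1_{\delta\leq|Z|\leq2\delta}\bigl(\Omega\ell^{-2}|D\bar v|+\Omega^2\ell^{-2}|DA|\bigr).$$
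Where $\delta\leq|Z|\leq2\delta$, we have $|DA|\lesssim\ell^{-2}+\ell^2\beta^2+Mr$ by \eqref{DA} and \eqref{Zs}. There we also have $\Omega^2\beta^2\lesssim S^2+m^2\ell^{-2}$ and $\Omega\lesssim_\delta M_3v+m^{1/2}$. With \eqref{Dg} and \eqref{large}, we get
\begin{multline*}
|D\Phi|\lesssim_\delta G\bigl(S+\beta_3(p)\bigr)+1_{\cC}\,\ell^{-1}\av{|v||\nabla v|^2}+S^2\\
+\cM\omega\bigl(\cM+M\nabla p+S+(M_3v+m^{1/2})Mr\bigr).
\end{multline*}
We multiply by $\kappa$ and integrate. By \eqref{dor} and \eqref{carl}, the first term gives $C\eps X$. In the others we use $\kappa\lesssim\eps$. For the second term, $\av{1_{\cC}}\lesssim_\delta\min(1,\ell^2Mm)$, so Fubini's theorem yields
$$\iiint1_{\cC}\,\ell^{-1}\av{|v||\nabla v|^2}\lesssim_\delta\int_0^{T'}\!\!\!\int|v||\nabla v|^2(Mm)^{1/2}\,dx\,dt\lesssim X.$$
By H\"older's inequality, the remaining terms give $C\eps X+KX^{3/4}$. Recalling \eqref{E} and \eqref{small}, we arrive at
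$$X\lesssim(\delta^{1/4}+C_\delta\eps)X+K(1+X^{3/4}).$$
Choosing $\delta$ and then $\eps$, we get $X\leq K$. Thus $V$ is bounded in $H^1$ on $[0,T)$, and extends beyond $T$. \qed

\subsection{Proof of the corollaries}

For Corollary \ref{c:C}, we use \cite[Theorem 7.1]{WWZ}: for these $H^2$ solutions, $T^*<\infty$ implies
$$\limsup_{t\to T^*}\bigl(\|\varrho\|_{L_\infty}+\|v\|_{L_q}\bigr)=\infty\qquad\hbox{for every }q>3.$$
So it suffices to check that Theorem \ref{th:C} applies if either assertion fails.

Suppose that (1) fails. The energy bounds the measure of $\{|\varrho-1|\geq1/2\}$, so every point lies at a bounded distance from one where $|\varrho-1|<1/2$. By equicontinuity, $\log\varrho$ is bounded. Since $\osc\log\varrho=0$, the theorem applies.

Suppose that (2) fails. Then $\log\varrho$ is bounded again. Let $\theta$ be the increment of $\log\varrho$ along the paths since time $t_0$. It solves \eqref{theta}, and $|\theta|<\eps/3$ on $[t_0,T^*)$ if $t_0$ is close to $T^*$. The theorem applies on that interval.
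\medbreak
For Corollary \ref{c:I}, note that $\varrho^\nu\to1$ uniformly. As $P$ is increasing and $\varrho_0=1$, the last term of \eqref{energy} is nonpositive. So $v^\nu$ is bounded in the energy space, and $\div v^\nu\to0$ in $L_2(0,T;L_2)$. The potential part of $v^\nu$ thus tends to zero in $L_2(0,T;L_6)$. The divergence-free part of $\varrho^\nu v^\nu$ has a time derivative bounded in $L_{4/3}(0,T;H^{-1})$. By the usual compactness argument, a subsequence of $v^\nu$ converges in $L_2(0,T;L_{2,loc})$ to a Leray-Hopf solution $V$ with datum $v_0$.

We may also assume that $\Theta^\nu=\nu(\varrho^\nu-1)$ converges weakly-$*$ to a bounded function $\Theta$, which inherits the modulus of continuity. Since $-\nu\div v^\nu=\Theta^\nu_t+\div(\Theta^\nu v^\nu)$, the limit of the momentum equation is \eqref{NS} with $\nabla\Pi=\nabla(\Theta_t+\div(\Theta V))$. By weak-strong uniqueness \cite{Serrin}, $V$ is the strong solution as long as the latter exists. By Theorem \ref{th:I}, its lifespan exceeds $T$. The limit being unique, the whole sequence converges. \qed

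\section{Appendix}

Here $\mu=1$ and $(\varrho,v)$ is a weak solution with density bound $\Lambda$. We use the effective velocity in the form given in \cite{DFP}, which goes back to Hoff \cite{Hoff}:
$$z=-\nabla(1-\nu\Delta)^{-1}P,\qquad w=v-z,\qquad\hbox{so that}\quad\cL v-\nabla P=\cL w+z.$$
The function $P$ lies in $C([0,T];L_2)$, is bounded, and satisfies $P_t=-\div(Pv)+(P-\varrho P')\div v$. Hence $z\in C([0,T];H^1)$ and
\begin{equation}\label{z}
\|z\|_{L_\infty(0,T;L_\infty\cap H^1\cap W^1_6)}+\|z_t\|_{L_2(0,T;L_2)}\leq K.
\end{equation}
For regular $v$, the momentum equation reads
\begin{equation}\label{w}
\varrho w_t-\cL w=-\varrho\,(w+z)\cdot\nabla(w+z)-\varrho z_t+z.
\end{equation}

\begin{lem}\label{l:loc}
If $v_0\in H^1$, there is $T'\in(0,T]$ such that
\begin{equation}\label{lreg}
w\in C([0,T'];H^1),\qquad w_t,\ \nabla^2w\in L_2(0,T';L_2).
\end{equation}
If $\|v\|_{L_\infty(0,T';H^1)}$ is bounded independently of such $T'$, then \eqref{lreg} holds with $T'=T$.
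\end{lem}
\begin{proof}
Regard $\varrho$ and $z$ as given. The linear problem $\varrho w_t-\cL w=F$, with $F\in L_2(0,\tau;L_2)$ and datum in $H^1$, is uniquely solvable in the class \eqref{lreg}. Indeed, testing by $w_t$ gives the a priori estimate without differentiating $\varrho$, and the continuity method applies, starting from $\varrho\equiv1$. Denoting by $\|\cdot\|$ the norm of that class on $[0,\tau]$, we have
$$\|w+z\|_{L_\infty(0,\tau;L_6)}\|\nabla(w+z)\|_{L_2(0,\tau;L_3)}\leq K\tau^{1/4}(1+\|w\|)^2.$$
A contraction argument thus provides a solution $\tilde w$ of \eqref{w} with datum $v_0-z(0)$ on $[0,\min(\tau,T)]$, where $\tau$ depends only on $K$ and $\|v_0\|_{H^1}$. The field $\tilde v=\tilde w+z$ solves $\varrho(\tilde v_t+\tilde v\cdot\nabla\tilde v)=\cL\tilde v-\nabla P$.

To identify $\tilde v$ with $v$, test the momentum equation by $\tilde v$, the continuity equation by $|\tilde v|^2/2$, and the equation for $\tilde v$ by $\tilde v-v$. This is allowed since $v\in L_4(L_3)$ and $\nabla\tilde v\in L_2(L_3)$. Combine the results with \eqref{energy}. The pressure terms cancel, as both fields see the same density. Hence $u=v-\tilde v$ satisfies
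\begin{align*}
\frac12\int\varrho|u|^2(t)\,dx+\int_0^t\|\nabla u\|_{L_2}^2\,ds&\leq\int_0^t\!\!\int\varrho|u|^2|\nabla\tilde v|\,dx\,ds\\
&\lesssim\int_0^t\|\nabla\tilde v\|_{L_3}\|u\|_{L_2}\|\nabla u\|_{L_2}\,ds,
\end{align*}
and Gronwall's lemma gives $u=0$.

Finally, \eqref{energy} is an equality on any interval $[0,T']$ where \eqref{lreg} holds. So the energy inequality is also valid from the initial time $T'$, and the argument may be restarted there. If $v$ stays bounded in $H^1$, the time steps are bounded below, and we reach $T$.
\end{proof}

\end{document}
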